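# A short proof of the extension and representation theorems for valuations on star bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradacete and Villanueva proved that a radially continuous valuation on star bodies extends to a continuous valuation on bounded Borel star sets, with an integral representation on simple star sets. We derive this from one estimate: on bounded sets, $|V(f)-V(g)|$ is at most the measure of $\{f\ne g\}$, for a suitable finite measure. A short additional argument gives their later representation theorem for all bounded Borel star sets. We also show that the uniqueness clause of the extension theorem is false if read literally, and we prove two correct forms of it.

## 1. Introduction

Let $X$ be a nonempty compact metric space. Let $C$ be the cone of nonnegative continuous functions on $X$, and let $B$ be the cone of nonnegative bounded Borel functions. For $R\in\mathbb N=\{1,2,\dots\}$, let $C_R$ and $B_R$ consist of their members with values in $[0,R]$. A real function $V$ on $C$ or $B$ is a *valuation* if
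$$V(f\vee g)+V(f\wedge g)=V(f)+V(g).$$
Unless otherwise stated, continuity refers to the supremum norm. A function $W\colon B\to\mathbb R$ is *bp-continuous* if $W(f_k)\to W(f)$ whenever $(f_k)$ is uniformly bounded and converges pointwise to $f$. This implies continuity.

For $X=S^{n-1}$, identify a star set with its radial function, as in [TV1]. Then $C$ is the class of star bodies and $B$ is the class of bounded Borel star sets. Union and intersection become $\vee$ and $\wedge$, and the radial metric becomes the supremum distance.

### Known results

Chacon, Friedman and Katz [CF, FK] obtained integral representations for such functionals, assuming boundedness and uniform continuity on bounded sets. Villanueva [Vi] treated continuous valuations on star bodies that are positive and rotation invariant.

For arbitrary continuous valuations on star bodies, Tradacete and Villanueva [TV1, Theorems 1.1 and 1.2] constructed a continuous extension to $B$ and represented it as an integral on simple functions. In [TV2] they obtained the representation on all of $B$, with a kernel continuous in its first variable. That proof builds on [TV1]. It first establishes uniform continuity on bounded sets, using methods of Drewnowski and Orlicz and the Kadec–Pełczyński splitting lemma.

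I know of no simpler proof of these results in the literature. The recent paper [ILTV, Section 3] still uses the construction of [TV1].

### Results

**Theorem A.** *Let $V\colon C\to\mathbb R$ be a continuous valuation.*

**(a)** *$V$ has exactly one bp-continuous extension $\overline V\colon B\to\mathbb R$. This extension is a continuous valuation.*

**(b)** *There are a Borel probability measure $\mu$ on $X$ and a function $K\colon[0,\infty)\times X\to\mathbb R$, Borel in its second variable and bounded on each $[0,R]\times X$, such that*
$$\overline V(f)=\int_X K(f(t),t)\,d\mu(t)\tag{1}$$
*for every simple $f\in B$.*

**(c)** *$\overline V$ is the only continuous extension of $V$ to $B$ that has a representation of the form (1) on simple functions, whatever Borel measure and kernel are used.*

**Theorem B.** *In Theorem A, the kernel can be chosen so that $K(\cdot,t)$ is continuous for every $t$ and (1) holds for every $f\in B$.*

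Theorem A is the main theorem of [TV1], with one necessary correction. Theorem 1.1 there asserts uniqueness among *all* continuous valuations extending $V$. This fails for every $V$ when $n\ge2$ (Section 4). What the argument in [TV1] shows is that the extension is determined by the values assigned to it on simple functions. Part (c) shows that uniqueness does hold when Theorems 1.1 and 1.2 of [TV1] are read as one statement. It also shows that our extension is the one constructed there.

Theorem B gives the representation theorem of [TV2].

### What is new

Apart from the treatment of uniqueness, the contribution is the proof. The argument in [TV1] proves a Jordan decomposition to reduce to positive valuations. It then constructs control measures, and a second family of measures from contents. These define a functional on simple functions, which is shown to preserve Cauchy sequences using Dugundji's extension operator. A separate argument shows that the resulting functional agrees with $V$ on $C$.

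We instead measure the *oscillation* of $V$ under changes made inside an open set. This works directly for signed valuations, and it makes $V$ Lipschitz on bounded sets for the pseudometric $\mu(\{f\neq g\})$. By Lusin's theorem, continuous functions are dense for this pseudometric. So $\overline V$ is just the extension of a Lipschitz function from a dense set. The Jordan decomposition and uniform continuity on bounded sets are not needed, and both follow as corollaries.

Several ideas come from the earlier work. Lemma 1 is [TV1, Lemma 3.1], with a shorter proof based on the same identity. Control measures defined by suprema over open sets come from [Vi]. Comparing functions that agree off a small set, and extending them from a closed set, are ideas from [TV1, Section 6]. Egorov's theorem is used as in [TV2, Lemma 3.1]. Section 5 simplifies an idea of Drewnowski and Orlicz, as presented in [TV2, Lemma 3.5].

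No result about valuations is quoted. We use Urysohn's lemma, partitions of unity, and the theorems of Tietze, Lusin, Egorov and Radon–Nikodym (see [Fo]), together with two other textbook facts:

- **Carathéodory's criterion** [Fo, Section 11.2]. An outer measure on a metric space that is additive on pairs of sets at positive distance is a measure on the Borel sets.
- **The Lebesgue–Hausdorff theorem** [Ke, Theorem 11.6]. On a metric space, a class of real functions that contains the continuous functions and is closed under pointwise limits of sequences contains all Borel functions.

## 2. A Lipschitz estimate

**Lemma 1.** *A continuous valuation $V$ on $C$ is bounded on each $C_R$. The same holds with $B$ and $B_R$ in place of $C$ and $C_R$.*

*Proof.* Call an interval $[a,b]\subset[0,R]$ *good* if $V$ is bounded on the functions with values in $[a,b]$. By continuity at the constant functions and compactness of $[0,R]$, every sufficiently short interval is good. If $[a,b]$ and $[b,c]$ are good, then so is $[a,c]$, because
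$$V(f)=V(f\wedge b)+V(f\vee b)-V(b).$$
Hence $[0,R]$ is good. ∎

**Lemma 2.** *Let $V$ be a continuous valuation on $C$. For every $R$ there is a finite Borel measure $\mu_R$ on $X$ such that*
$$|V(f)-V(g)|\le\mu_R(\{f\ne g\})\qquad(f,g\in C_R).$$

*Proof.* Write $\operatorname{supp}h$ for the closure of $\{h\neq0\}$. For open $U\subset X$ put
$$m(U)=\sup\{V(f)-V(g):\ f,g\in C_R,\ \operatorname{supp}(f-g)\subset U\}.$$
Then $m$ is monotone, $m(\emptyset)=0$, and $m(X)<\infty$ by Lemma 1.

*Step 1: $m$ is countably subadditive.* Let $f,g\in C_R$, and let open sets $U_1,U_2,\dots$ cover the compact set $\operatorname{supp}(f-g)$. Choose continuous functions $\varphi_1,\dots,\varphi_N\ge0$ with $\operatorname{supp}\varphi_i\subset U_i$, whose sum is at most $1$ everywhere and equals $1$ on $\operatorname{supp}(f-g)$. The functions
$$h_i=g+(\varphi_1+\dots+\varphi_i)(f-g)$$
lie in $C_R$ and satisfy $h_0=g$, $h_N=f$ and $\operatorname{supp}(h_i-h_{i-1})\subset U_i$. Telescoping gives $V(f)-V(g)\le\sum_i m(U_i)$.

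*Step 2: $m(U_1\cup U_2)\ge m(U_1)+m(U_2)$ for disjoint open sets $U_1,U_2$.* Suppose that $f,g\in C_R$ and $\operatorname{supp}(f-g)\subset U$. Choose $\varphi\in C_R$ supported in $U$ and equal to $R$ on $\operatorname{supp}(f-g)$. Then $f\vee\varphi=g\vee\varphi$, so the valuation identity gives
$$V(f)-V(g)=V(f\wedge\varphi)-V(g\wedge\varphi).$$
Thus, in the definition of $m(U)$, we may require both $f$ and $g$ to be supported in $U$.

Now let $f_i,g_i\in C_R$ be supported in $U_i$ for $i=1,2$. Then $f_1\wedge f_2=g_1\wedge g_2=0$, and therefore
$$\sum_{i=1}^2\bigl(V(f_i)-V(g_i)\bigr)=V(f_1\vee f_2)-V(g_1\vee g_2)\le m(U_1\cup U_2).$$
Taking suprema proves the claim.

*Step 3: the measure.* By Step 1,
$$\mu_R(A)=\inf\{m(U):\ U\supset A,\ U\text{ open}\}$$
is an outer measure. It agrees with $m$ on open sets. Sets $A_1,A_2$ at positive distance have disjoint open neighbourhoods $U_1,U_2$. By Step 2, every open $U\supset A_1\cup A_2$ satisfies
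$$m(U)\ge m(U\cap U_1)+m(U\cap U_2)\ge\mu_R(A_1)+\mu_R(A_2).$$
By Carathéodory's criterion, $\mu_R$ is a measure on the Borel sets.

*Step 4: the estimate.* Given $f,g\in C_R$ and $\varepsilon>0$, put
$$f_\varepsilon=\bigl(g\vee(f-\varepsilon)\bigr)\wedge(f+\varepsilon)\in C_R.$$
Then $\|f_\varepsilon-f\|_\infty\le\varepsilon$ and
$$\operatorname{supp}(f_\varepsilon-g)\subset\{|f-g|\ge\varepsilon\}\subset\{f\ne g\}.$$
The last set is open, so $V(f_\varepsilon)-V(g)\le\mu_R(\{f\ne g\})$. Let $\varepsilon\to0$, and then interchange $f$ and $g$. ∎

## 3. Proof of Theorem A(a) and (b)

Choose a Borel probability measure $\mu$ and constants $c_1\le c_2\le\cdots$ such that $\mu_R\le c_R\mu$ for every $R$. For example, add a point mass to $\sum_R2^{-R}\mu_R/(1+\mu_R(X))$ and normalize.

From now on we assume $V(0)=0$. For the general case, subtract $V(0)$ from $V$ and add it back to $\overline V$ and $K$.

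**Extension.** Give $B$ the pseudometric $d(f,g)=\mu(\{f\ne g\})$. By the theorems of Lusin and Tietze, $C_R$ is $d$-dense in $B_R$. By Lemma 2, $V$ is $c_R$-Lipschitz on $(C_R,d)$. It therefore has a unique $d$-continuous extension to $B_R$. By uniqueness, these extensions are compatible as $R$ varies. They define an extension $\overline V\colon B\to\mathbb R$ of $V$ with
$$|\overline V(f)-\overline V(g)|\le c_R\,\mu(\{f\ne g\})\qquad(f,g\in B_R).\tag{2}$$
We have $d(f\vee g,f'\vee g')\le d(f,f')+d(g,g')$, and likewise for $\wedge$. So the valuation identity passes from $C_R$ to $B_R$, and $\overline V$ is a valuation.

**Continuity.** Let $f_k\to f_\infty$ pointwise in $B_R$, and let $\varepsilon>0$. By the theorems of Lusin and Egorov and the regularity of $\mu$, there is a compact set $F$ with $\mu(X\setminus F)<\varepsilon$ such that the restrictions $f_k|_F$ are all continuous and converge uniformly.

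Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. The function $(k,t)\mapsto f_k(t)$ is continuous on $\overline{\mathbb N}\times F$. By Tietze's theorem, it extends to a continuous function
$$\overline{\mathbb N}\times X\to[0,R],\qquad(k,t)\mapsto g_k(t).$$
By compactness, $g_k\to g_\infty$ uniformly, so $V(g_k)\to V(g_\infty)$. Since $d(f_k,g_k)<\varepsilon$ for all $k\in\overline{\mathbb N}$, estimate (2) gives
$$\limsup_{k\to\infty}|\overline V(f_k)-\overline V(f_\infty)|\le2c_R\varepsilon.$$
Thus $\overline V$ is bp-continuous, and in particular continuous.

**Uniqueness.** Let $W$ be any bp-continuous extension of $V$, and fix $R$. Consider the Borel functions $h\colon X\to\mathbb R$ such that $W$ and $\overline V$ agree at $(h\vee0)\wedge R$. This class contains the continuous functions and is closed under pointwise limits of sequences. By the Lebesgue–Hausdorff theorem, $W=\overline V$ on $B_R$. This proves (a).

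**Representation.** For $f\in B_R$ and a Borel set $A$, put $\nu_f(A)=\overline V(f\chi_A)$. The valuation identity makes $\nu_f$ finitely additive, and (2) gives $|\nu_f(A)|\le c_R\mu(A)$. Hence $\nu_f$ is a signed measure, and it has a density with respect to $\mu$ that is bounded by $c_R$.

For each constant $s\ge0$, let $K(s,\cdot)$ be a Borel density of $\nu_s$. Choose these so that $K(0,\cdot)=0$ and $|K|\le c_R$ on $[0,R]\times X$ for every $R$. If $f\in B$ takes at most countably many values, then
$$\overline V(f)=\sum_{s\in f(X)}\nu_f(\{f=s\})=\sum_{s\in f(X)}\nu_s(\{f=s\})=\int_XK(f(t),t)\,d\mu(t).\tag{3}$$
In particular, (b) holds. ∎

## 4. The uniqueness clause

**Continuity alone does not determine the extension.** Suppose $X$ has a non-isolated point $t_0$, as $S^{n-1}$ does for $n\ge2$. Choose $t_k\to t_0$ with $t_k\ne t_0$, and a free ultrafilter $\mathcal U$ on $\mathbb N$. Put
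$$\Lambda(f)=f(t_0)-\lim_{\mathcal U}f(t_k).$$
This is a bounded linear functional on the bounded Borel functions. Since $(f\vee g)+(f\wedge g)=f+g$, it is a continuous valuation on $B$. It vanishes on $C$, but $\Lambda(\chi_{\{t_0\}})=1$. Hence the functionals $\overline V+a\Lambda$, for $a\in\mathbb R$, are distinct continuous valuations extending $V$.

**Proof of Theorem A(c).** Let $W\colon B\to\mathbb R$ be a continuous extension of $V$ such that
$$W(f)=\int_XL(f(t),t)\,d\sigma(t)$$
for simple $f$. Here $\sigma$ is a Borel measure and each $L(s,\cdot)$ is $\sigma$-integrable. Subtracting $W(0)$ from $W$ and $L(0,t)$ from $L(s,t)$, we may assume that $W(0)=0$ and $L(0,\cdot)=0$. The valuation identity holds for $W$ on simple functions, and hence on $B$ by continuity. By (a), it suffices to show that $W$ is bp-continuous.

Fix $R$. For Borel sets $A$ put
$$\tau(A)=\sup\{W(f\chi_A)-W(g\chi_A):\ f,g\in B_R\text{ simple}\}.$$
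This is nonnegative, and finite by Lemma 1. It is finitely additive, because $f$ and $g$ can be chosen independently on disjoint sets. As a supremum of signed measures, it is countably subadditive on disjoint unions. So $\tau$ is a finite measure. By continuity of $W$, we have $|W(f\chi_A)|\le\tau(A)$ for every $f\in B_R$.

Let $f_k\to f$ pointwise in $B_R$, and let $\varepsilon>0$. Egorov's theorem gives a Borel set $A$ with $\tau(A)<\varepsilon$ outside which the convergence is uniform. Then
$$|W(f_k)-W(f)|\le|W(f_k\chi_{X\setminus A})-W(f\chi_{X\setminus A})|+2\varepsilon,$$
and the first term on the right tends to $0$. Thus $W$ is bp-continuous. ∎

## 5. Proof of Theorem B

Let $K$ be the kernel from Section 3. Fix $R$ and $\varepsilon>0$, and put $Q=\mathbb Q\cap[0,R]$. Let $E$ be the Borel set of those $t$ such that, for every $k\in\mathbb N$, there is a pair $(p,q)\in Q^2$ with
$$|p-q|<1/k\quad\text{and}\quad K(p,t)-K(q,t)>\varepsilon.$$
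We claim that $\mu(E)=0$.

For $t\in E$, let $(p_k(t),q_k(t))$ be the first such pair in a fixed enumeration of $Q^2$. Outside $E$, put $p_k=q_k=0$. These functions are Borel, and so is $f=\liminf_kp_k$. Let $k_j(t)$ be the least $k\ge j$ with $|p_k(t)-f(t)|<1/j$, and set
$$u_j(t)=p_{k_j(t)}(t),\qquad v_j(t)=q_{k_j(t)}(t).$$
The functions $u_j$ and $v_j$ are Borel and take values in $Q$. They satisfy $\|u_j-f\|_\infty\le1/j$ and $\|v_j-f\|_\infty\le2/j$. By (3) and the continuity of $\overline V$ at $f$,
$$\varepsilon\,\mu(E)\le\overline V(u_j)-\overline V(v_j)\longrightarrow0.$$
This proves the claim.

Let $Z$ be the union of the sets $E$ over all $R\in\mathbb N$ and all rational $\varepsilon>0$. It is a Borel null set. For $t\notin Z$, the function $K(\cdot,t)$ is uniformly continuous on each $\mathbb Q\cap[0,R]$. For such $t$, redefine $K(\cdot,t)$ as the continuous extension of its restriction to the nonnegative rationals. For $t\in Z$, redefine it to be $0$.

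The bounds on $K$ and the identity $K(0,\cdot)=0$ are preserved, and (3) still holds for rational-valued functions. Given $f\in B_R$, the rational-valued functions $f_k=\lfloor kf\rfloor/k\in B_R$ converge uniformly to $f$. So $K(f(t),t)=\lim_kK(f_k(t),t)$ is Borel in $t$, and dominated convergence gives
$$\overline V(f)=\lim_k\overline V(f_k)=\lim_k\int_XK(f_k(t),t)\,d\mu(t)=\int_XK(f(t),t)\,d\mu(t).$$
This proves Theorem B. ∎

We can now recover two results that were intermediate steps in the earlier proofs, namely [TV2, Theorem 3.8] and [TV1, Theorem 1.3].

**Corollary.** *Let $V$ be a continuous valuation on $C$.*

1. *$\overline V$ is uniformly continuous on each $B_R$.*
2. *If $V(0)=0$, then $V=V^+-V^-$, where $V^\pm$ are nonnegative continuous valuations vanishing at $0$. They are invariant under every homeomorphism of $X$ that leaves $V$ invariant.*

*Proof.* Take $K$ as constructed in the proof of Theorem B.

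For the first statement, put
$$\omega_\delta(t)=\sup\{|K(p,t)-K(q,t)|:\ p,q\in\mathbb Q\cap[0,R],\ |p-q|<\delta\}.$$
If $f,g\in B_R$ and $\|f-g\|_\infty<\delta$, then $|\overline V(f)-\overline V(g)|\le\int\omega_\delta\,d\mu$. This tends to $0$ as $\delta\to0$, by dominated convergence.

For the second, define $V^\pm$ by (1) with the kernels $\max(\pm K,0)$. These are nonnegative valuations that vanish at $0$, and their difference is $V$. They are continuous by dominated convergence. Since $K(0,\cdot)=0$,
$$V^\pm(f)=\sup\{\pm\overline V(f\chi_A):\ A\text{ Borel}\}.$$
A homeomorphism that leaves $V$ invariant also leaves $\overline V$ invariant, by the uniqueness in Theorem A(a). By the last formula, it leaves $V^\pm$ invariant. ∎

## References

Numbered statements in [TV1] and [TV2] refer to the arXiv versions.

[CF] R. V. Chacon and N. Friedman, *Additive functionals*, Arch. Rational Mech. Anal. 18 (1965), 230–240.

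[Fo] G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.

[FK] N. A. Friedman and M. Katz, *A representation theorem for additive functionals*, Arch. Rational Mech. Anal. 21 (1966), 49–57; *On additive functionals*, Proc. Amer. Math. Soc. 21 (1969), 557–561.

[ILTV] J. S. Ibáñez-Marcos, M. Ludwig, P. Tradacete and I. Villanueva, *Measure-valued valuations on star bodies*, arXiv:2606.30538 (2026).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[TV1] P. Tradacete and I. Villanueva, *Radial continuous valuations on star bodies and star sets*, arXiv:1611.03345. Published as *Radial continuous valuations on star bodies*, J. Math. Anal. Appl. 454 (2017), 995–1018.

[TV2] P. Tradacete and I. Villanueva, *Continuity and representation of valuations on star bodies*, Adv. Math. 329 (2018), 361–391; arXiv:1709.08959.

[Vi] I. Villanueva, *Radial continuous rotation invariant valuations on star bodies*, Adv. Math. 291 (2016), 961–981.
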